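\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\zL}{\mathscr{L}}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sym}{sym}

\title[Averages of the Zagier $L$-series: short proofs]
{Averages of the Zagier $L$-series and prime geodesics: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balkanova, Frolenkov and Risager evaluated the average of the Zagier
$L$-series on the critical line, and showed that the error term controls the
one in the prime geodesic theorem. We prove their asymptotic formula without
symmetric square $L$-functions, hypergeometric functions or saddle points, and
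we pass to prime geodesics by Hadamard's three lines theorem. We also recover
their omega result.
\end{abstract}

\maketitle

\section{Introduction}

For $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ put
\[
\Psi_\Gamma(x)=\sum_{N(P)\leq x}\log N(P_0),
\]
where $P$ runs through the closed geodesics of the modular surface, $N(P)$ is
the norm, and $P_0$ is the primitive geodesic underlying $P$. The prime
geodesic theorem is an estimate of the form
$\Psi_\Gamma(x)=x+O(x^{\delta+\e})$.

After work of Iwaniec \cite{Iw}, Luo and Sarnak \cite{LS} and Cai \cite{Cai},
the exponent $\delta=2/3+\theta/6$ was reached by Soundararajan and Young
\cite{SY}. Here $\theta\geq0$ is any number such that, for some $A$,
\begin{equation}\label{theta}
L(1/2+it,\chi_d)\ll(1+\abs t)^Ad^{\theta+\e}
\end{equation}
for all fundamental discriminants $d>1$. Convexity gives $\theta=1/4$, and
Conrey and Iwaniec \cite{CI} obtained $\theta=1/6$. The resulting value
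$\delta=25/36$ has recently been lowered by Acosta Reche \cite{AR} and Kaneko
\cite{Ka}.

Quadratic $L$-functions enter through the Zagier $L$-series
\[
\zL_D(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^\infty\frac{\rho_q(D)}{q^s},
\qquad \rho_q(D)=\#\{r\bmod 2q: r^2\equiv D \bmod 4q\}.
\]
Let $n\geq3$ and $D=n^2-4=dl^2$ with $d$ fundamental, and write
$\GR(s)=\pi^{-s/2}\Gamma(s/2)$. Then
\begin{equation}\label{factor}
\zL_D(s)=L(s,\chi_d)\sum_{ab\mid l}\mu(a)\chi_d(a)a^{-s}b^{1-2s},
\end{equation}
and $D^{s/2}\GR(s)\zL_D(s)$ is entire and invariant under $s\mapsto1-s$
\cite[Prop.~3]{Za}. The Kuznetsov--Bykovskii formula \cite[Prop.~2.2]{SY},
which comes from the class number formula, reads
\begin{equation}\label{KB}
\Psi_\Gamma(x)=2\sum_{2<n\leq X}\sqrt{n^2-4}\,\zL_{n^2-4}(1),
\qquad X=x^{1/2}+x^{-1/2}.
\end{equation}

For $u>2$ define the density
\begin{equation}\label{density}
m(s,u)=Z(s)+\frac{\GR(1-s)}{\GR(s)}Z(1-s)(u^2-4)^{1/2-s},
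\qquad Z(s)=\frac{\zeta(2s)}{\zeta(1+s)},
\end{equation}
in which the two poles at $s=1/2$ cancel, and put
\[
E_t(X)=\sum_{2<n\leq X}\zL_{n^2-4}(1/2+it)-\int_2^Xm(1/2+it,u)\,du .
\]
We give new proofs of the three theorems of Balkanova, Frolenkov and Risager
\cite{BFR}. The first is the asymptotic formula, whose case $t=0$ goes back to
Balkanova and Frolenkov \cite{BF}.

\begin{thm}\label{asymptotic}
Let $\alpha=2(1+\theta)/3$. There is a constant $A$ such that
\[
E_t(X)\ll_\e(1+\abs t)^AX^{\alpha+\e}
\]
for all $\e>0$, $t\in\mathbb R$ and $X\geq3$. In particular
$E_t(X)\ll X^{\alpha+\e}$ uniformly for $\abs t\leq X^{\e}$.
\end{thm}

As usual, $\e$ is arbitrarily small and need not be the same at each
occurrence. The second theorem transfers any such estimate to prime geodesics.
We need the hypothesis only for $\abs t\leq\log X$, rather than for
$\abs t\leq X^\e$.

\begin{thm}\label{conditional}
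Let $\alpha>0$, and suppose that $E_t(X)\ll X^{\alpha+\e}$ uniformly for
$\abs t\leq\log X$. Then
\[
\Psi_\Gamma(x)=x+O(x^{1/2+\alpha/4+\e}).
\]
\end{thm}

Together these give $\delta=2/3+\theta/6$, here without the Selberg trace
formula. The third theorem rules out $\alpha<1/2$.

\begin{thm}\label{omega}
As $X\to\infty$ we have $E_0(X)=\Omega(X^{1/2})$.
\end{thm}

The proof of Theorem \ref{asymptotic} in \cite{BFR} rests on the spectral
decomposition of \cite{BF}, its continuation to the critical line, and a
moment bound for symmetric square $L$-functions. The weights in that
decomposition are integrals of hypergeometric functions, which are estimated
by the saddle point method and by Mellin--Barnes integrals. We apply the
functional equation of $\zL_D$ first. All summation formulas are then used in
the region of absolute convergence, and both terms of \eqref{density} come
from the zero frequency. On the spectral side we meet only Dirichlet
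polynomials, which the large sieve bounds, and the weights are estimated by
Taylor's formula.

Theorem \ref{conditional} is proved in \cite{BFR} by way of Iwaniec's explicit
formula, the Kuznetsov formula and the mean Lindel\"of bound of \cite{LS}. Our
proof uses no spectral theory. The error term of the average is
$O(X^{\alpha+\e})$ on $\Re s=1/2$ by hypothesis, and $O(1)$ on $\Re s=3/2+\e$
by Weil's bound. Hence it is $O(X^{\alpha/2+\e})$ at $s=1$, where \eqref{KB}
applies.

Several ideas are borrowed. The passage to the Kloosterman sums $S(h^2,1;q)$
is from \cite[Lemma~2.3 and Thm.~1.3]{SY}. An approximate functional equation
followed by Poisson summation in the trace was used at $s=1$ by Altu\u g
\cite{Al}. The application of the Kuznetsov formula to this average, and the
final unsmoothing, are as in \cite{BF,BFR}. Applying the large sieve to a
sequence supported on squares is the idea behind the mean Lindel\"of bound of
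\cite{LS}. The three lines argument is a form of the smoothing of $\zL_D(1)$
in \cite{By,SY}, which \cite{BFR} use inside a spectral sum. For Theorem
\ref{omega} we keep the strategy of \cite{BFR}, which is to find a non-zero
term in an almost periodic series.

\begin{rem}
For $t\neq0$ the functional equation of $\zeta$ turns the second term of
$m(1/2+it,u)$ into
\[
\frac{2^{1/2+it}\sin(\pi(1/2+it)/2)}{\pi^{it}}\,
\frac{\zeta(2it)}{\zeta(3/2-it)}\,\Gamma(it)(u^2-4)^{-it},
\]
while
\[
m(1/2,u)=\frac1{2\zeta(3/2)}\Bigl(\log(u^2-4)-\frac\pi2+3\gamma
-2\frac{\zeta'(3/2)}{\zeta(3/2)}-\log8\pi\Bigr).
\]
So $m(1/2+it,u)$ is the function $m_t(u)$ of \cite{BFR}. (The arXiv version of
that paper has $\zeta(it)$ in place of $\zeta(2it)$. This is a misprint: with
it, $m_t$ would not tend to $m_0$.)
\end{rem}

\begin{rem}
Sections \ref{sec:asymptotics}, \ref{sec:conditional} and \ref{sec:omega}
prove the three theorems in turn. Beyond the facts above and Weil's bound,
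Theorem \ref{asymptotic} needs two general tools, the Kuznetsov formula and
the spectral large sieve, which are stated in Section \ref{sec:tools}.
Symmetric square $L$-functions appear only in Section \ref{sec:omega}.
Throughout, $e(x)=e^{2\pi ix}$, and $A$ is a constant independent of $\e$ that
may change from line to line.
\end{rem}

\section{Asymptotics for $\zL_{n^2-4}(1/2+it)$ on average}
\label{sec:asymptotics}

In this section $s=1/2+it$, $z=\sigma+i\tau$ and $Q=\abs s+\abs z$. Let
$X\geq3$, $X^{1/4}\leq T\leq X$ and $R=X/T$. Let $\omega$ be a smooth
complex-valued function supported in $[X,2X]$, with
$\int\abs{\omega^{(j)}}\ll_jT^{1-j}$ for $j\geq1$. Theorem \ref{asymptotic}
will follow from its smoothed version.

\begin{prop}\label{smooth}
We have
\[
E(\omega):=\sum_n\omega(n)\zL_{n^2-4}(s)-\int\omega(u)m(s,u)\,du
\ll\abs s^AX^{1/2+\e}R^{1/2}.
\]
\end{prop}

\subsection{Reduction to Kloosterman sums}

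The substitution $r=2a+n$ shows that $\rho_q(n^2-4)$ counts the units
$a\bmod q$ with $a+\bar a+n\equiv0$. It therefore equals
$q^{-1}\sum_{h\bmod q}S(h,h;q)e(hn/q)$. Inserting Selberg's identity
$S(h,h;q)=\sum_{d\mid(h,q)}d\,S(h^2/d^2,1;q/d)$ produces a factor $\zeta(z)$
in the Dirichlet series, so that
\begin{equation}\label{kloosterman}
\zL_{n^2-4}(z)=\zeta(2z)\sum_{q=1}^\infty\frac1{q^{1+z}}
\sum_{h\bmod q}S(h^2,1;q)\,e\Bigl(\frac{hn}q\Bigr),\qquad\sigma>3/2 .
\end{equation}
This converges absolutely by Weil's bound $S(h^2,1;q)\ll q^{1/2+\e}$. Since
$S(0,1;q)=\mu(q)$, the terms with $h=0$ add up to $Z(z)$.

To reach the critical line we use the kernel
\[
g(z)=\frac{e^{(z-s)^2}}{z-s}+\frac{e^{(z-1+s)^2}}{z-1+s}=-g(1-z).
\]
If $F(z)=F(1-z)$ is entire and grows at most exponentially in vertical strips,
then
\begin{equation}\label{reflect}
F(s)=\frac1{2\pi i}\int_{(2)}F(z)g(z)\,dz .
\end{equation}
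Indeed, a shift to $\sigma=-1$ collects the residues $2F(s)$ and leaves the
negative of the original integral. With $G(z)=g(z)\GR(z)/\GR(s)$ we get
\begin{equation}\label{afe}
\zL_{n^2-4}(s)=\frac1{2\pi i}\int_{(2)}\zL_{n^2-4}(z)(n^2-4)^{(z-s)/2}G(z)\,dz .
\end{equation}
By Stirling's formula, $G(z)\ll Q^A\exp(-(\abs\tau-\abs t)^2/2)$ for
$0\leq\sigma\leq2$, at distance at least $\e$ from the poles $0,s,1-s$. Thus
integration against $G$ along a vertical line turns a factor $Q^A$ into
$\abs s^A$.

The function $Z(z)G(z)$ is regular at $z=0$, because $Z(0)=0$. For $t\neq0$ it
is also regular at $z=1/2$, because $g(1/2)=0$. Its only poles in $\sigma\geq0$
are then $s$ and $1-s$, and they give the two terms of \eqref{density}:
\begin{multline}\label{mainterm}
\frac1{2\pi i}\int_{(2)}Z(z)(u^2-4)^{(z-s)/2}G(z)\,dz\\
=m(s,u)+\frac1{2\pi i}\int_{(0)}Z(z)(u^2-4)^{(z-s)/2}G(z)\,dz .
\end{multline}
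By continuity this also holds for $t=0$. Since
$1/\zeta(1+z)\ll\log(2+\abs z)$ for $\sigma\geq0$, the last integral is
$O(\abs s^Au^{-1/2})$ for $u\geq3$.

Now put
\[
W_z(u)=\omega(u)(u^2-4)^{(z-s)/2},\qquad
\varphi_z(x)=x^z\int W_z(u)\cos(ux/2)\,du .
\]
For $\sigma=2$, \eqref{kloosterman} and Poisson summation in $n$ give
\[
\sum_nW_z(n)\zL_{n^2-4}(z)=\zeta(2z)\sum_{q=1}^\infty\sum_{h\in\mathbb Z}
\frac{S(h^2,1;q)}{q^{1+z}}\int W_z(u)\,e\Bigl(\frac{hu}q\Bigr)du ,
\]
with absolute convergence. We combine this with \eqref{afe}, evaluate the terms
$h=0$ by \eqref{mainterm}, and pair $h$ with $-h$. The result is
\begin{equation}\label{reduction}
E(\omega)=\mathcal K+O(\abs s^AX^{1/2}),
\end{equation}
where, with $G_1(z)=2(4\pi)^{-z}\zeta(2z)G(z)$,
\[
\mathcal K=\frac1{2\pi i}\int_{(2)}G_1(z)\sum_{h=1}^\infty\frac1{h^z}
\sum_{q=1}^\infty\frac{S(h^2,1;q)}q\,\varphi_z\Bigl(\frac{4\pi h}q\Bigr)dz .
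\]

\subsection{The Kuznetsov formula and the large sieve}\label{sec:tools}

Let $f$ run through the following forms for $\Gamma$. Each has normalized
Hecke eigenvalues $\lambda_f(n)$ and a parameter $\nu$, and together they
carry a positive measure $df$. Cusp forms are taken from orthonormal Hecke
bases, and $a_f$ denotes the first Fourier coefficient.
\begin{itemize}
\item Maass cusp forms of eigenvalue $1/4+r^2$, with $\nu=2ir$ and mass
$\alpha_f=\abs{a_f}^2/\cosh\pi r$. For the modular group $r$ is real, and
$r>1$.
\item Holomorphic cusp forms of even weight $\nu+1\geq12$, with mass
$\alpha_f=16\,\nu!\,(4\pi)^{-\nu-2}\abs{a_f}^2$.
\item Eisenstein series, with $\nu=2ir\in i\mathbb R$,
$\lambda_f(n)=\sum_{ab=n}(a/b)^{ir}$ and
$df=\pi^{-1}\abs{\zeta(1+2ir)}^{-2}dr$.
\end{itemize}
Let $\varphi$ be smooth on $(0,\infty)$ with
$x^j\varphi^{(j)}(x)\ll\min(x,x^{-2})$ for $0\leq j\leq3$. This holds for
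$\varphi_z$ when $\sigma=2$. The Kuznetsov formula (\cite[Thm.~2.3]{Mo}, in
the normalization of \cite[\S\S2--3]{BF}) says that for $n\geq1$
\begin{equation}\label{kuznetsov}
\sum_{q=1}^\infty\frac{S(n,1;q)}q\,\varphi\Bigl(\frac{4\pi\sqrt n}q\Bigr)
=\int\lambda_f(n)\hat\varphi(\nu)\,df,
\end{equation}
where
\[
\hat\varphi(\nu)=\int_0^\infty B_\nu(x)\varphi(x)\frac{dx}x,\qquad
B_\nu(x)=\frac{\pi\,(J_{-\nu}(x)-J_\nu(x))}{2\sin(\pi\nu/2)} .
\]
The large sieve of Deshouillers and Iwaniec \cite[Thm.~2]{DI} says that, for
$K,N\geq1$ and all complex numbers $c_n$,
\begin{equation}\label{sieve}
\int_{\abs\nu\leq K}\Bigl|\sum_{N\leq n<4N}c_n\lambda_f(n)\Bigr|^2df
\ll(K^2+N^{1+\e})\sum_n\abs{c_n}^2 .
\end{equation}

Write $\kappa=1+\abs\nu$ and $L_H(f,z)=\sum_{H\leq h<2H}\lambda_f(h^2)h^{-z}$.
For $H,K\in\{1,2,4,\dots\}$ and $1/2\leq\sigma\leq2$ we have
\begin{equation}\label{block}
\int_{K\leq\kappa<2K}\abs{L_H(f,z)}\,\frac\kappa{\abs\nu}\,df
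\ll K(K+H)H^{1/2-\sigma+\e}.
\end{equation}
For $K\geq2$ this follows from $\kappa/\abs\nu\leq2$, Cauchy's inequality, and
\eqref{sieve} with $N=1$ and $N=H^2$. For $K=1$ only Eisenstein series occur,
and it follows from $\lambda_f(h^2)\ll h^\e$ and $df\ll r^2dr$.

\subsection{The Bessel transform}

\begin{lem}\label{transform}
For $1/2\leq\sigma\leq2$ and every parameter $\nu\neq0$ as above,
\[
\hat\varphi_z(\nu)\ll Q^AX^{1/2}\kappa^{\sigma-2}
\Bigl(1+\frac\kappa R\Bigr)^{-1-\sigma}\frac\kappa{\abs\nu}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{taylor}
B_\nu(x)=\sum_\pm\sum_{k=0}^2b_k(\pm\nu)x^{2k\pm\nu}
+O\Bigl(\frac{x^6}{\kappa^3}\frac\kappa{\abs\nu}\Bigr),\qquad
b_k(\pm\nu)\ll\kappa^{-k-1/2}\frac\kappa{\abs\nu},
\end{equation}
for all $x>0$. For odd integers $\nu\geq11$ this holds with $b_k=0$, since
\[
\abs{J_{\pm\nu}(x)}\leq\min\bigl(1,(x/2)^\nu/\nu!\bigr)\leq(ex/2\nu)^6 .
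\]
For imaginary $\nu$, regard
$(x/2)^{-\nu}J_\nu(x)=\sum_k(-y)^k/(k!\,\Gamma(\nu+k+1))$ as a function of
$y=x^2/4$. By Poisson's integral \cite[10.9.4]{NIST} its third derivative is
\[
-(x/2)^{-\nu-3}J_{\nu+3}(x)=\frac{-1}{\sqrt\pi\,\Gamma(\nu+7/2)}
\int_{-1}^1(1-v^2)^{\nu+5/2}\cos(xv)\,dv\ll\frac{e^{\pi\abs\nu/2}}{\kappa^3}.
\]
Also $1/\sin(\pi\nu/2)\ll e^{-\pi\abs\nu/2}\kappa/\abs\nu$. The formulas of
Taylor and Stirling now give \eqref{taylor}, with $b_0(\pm\nu)\neq0$ in this
case. In the rest of the proof we omit the common factor $\kappa/\abs\nu$.

By Leibniz's rule,
\begin{equation}\label{W}
\int\abs{W_z}\ll X^{\sigma+1/2},\qquad
\int\abs{W_z^{(j)}}\ll_jQ^jX^{\sigma-1/2}T^{1-j}\quad(j\geq1).
\end{equation}
Hence $\varphi_z(x)\ll Q^9X^{\sigma+1/2}x^\sigma(1+xT)^{-9}$, and the
remainder in \eqref{taylor} contributes
\begin{equation}\label{remainder}
\ll Q^9X^{\sigma+1/2}T^{-\sigma-6}\kappa^{-3}.
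\end{equation}
This is acceptable, because $X^\sigma\leq T^{4\sigma}\leq T^{\sigma+6}$ and
$1+\kappa/R\leq2\kappa$.

For the other terms put $w=z+2k\pm\nu$, so that $Q^{-1}\ll\abs w/\kappa\ll Q$.
The Mellin transform of the cosine \cite[5.9.6]{NIST} gives
\begin{equation}\label{mellin}
\int_0^\infty x^{w-1}\int W_z(u)\cos(ux/2)\,du\,dx=C(w)\int W_z(u)u^{-w}du,
\end{equation}
first for $0<\Re w<1$ and then, by analyticity, for $\Re w>0$. Here
\begin{equation}\label{C}
C(w)=2^w\Gamma(w)\cos\frac{\pi w}2=\frac{(4\pi)^w\,\GR(w)}{2\,\GR(1-w)},
\end{equation}
and $C(w)\ll\abs w^{\sigma+2k-1/2}$ by Stirling's formula. We estimate the
last integral in \eqref{mellin} by \eqref{W}: trivially if $\abs{\Im w}\leq1$,
and otherwise after one or after six integrations by parts. This gives
\[
\int W_z(u)u^{-w}du\ll Q^6X^{1/2-2k}\abs w^{-1}(1+\abs w/R)^{-5}.
\]
So the terms of index $k$ in \eqref{taylor} contribute
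\begin{equation}\label{kth}
\ll Q^AX^{1/2}\kappa^{\sigma-2}(\kappa/X^2)^k(1+\kappa/R)^{-5}.
\end{equation}
Since $(\kappa/X^2)^k\leq(1+\kappa/R)^2$ and $1+\sigma\leq3$, the lemma
follows.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition \ref{smooth}]
For $H,K\in\{1,2,4,\dots\}$ let
\[
I(H,K)=\frac1{2\pi i}\int_{(\sigma)}G_1(z)\int_{K\leq\kappa<2K}
L_H(f,z)\hat\varphi_z(\nu)\,df\,dz .
\]
The integrand is holomorphic in $\Re z>1/2$, so we may take any
$\sigma\in[1/2+\e,2]$. By \eqref{block} and Lemma \ref{transform},
\begin{equation}\label{IHK}
I(H,K)\ll\abs s^A(XK)^{1/2}\Bigl(1+\frac KR\Bigr)^{-1-\sigma}
\Bigl(\frac KH\Bigr)^{\sigma-1/2}\Bigl(1+\frac HK\Bigr)H^\e,
\end{equation}
even with absolute values inside the integrals. For $\sigma=2$ this is
summable over $H$ and $K$. Hence \eqref{kuznetsov} and Fubini's theorem give
$\mathcal K=\sum_{H,K}I(H,K)$.

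Choose $\sigma=1/2+\e$ if $H\leq K$, and $\sigma=2$ if $H>K$. The product of
the last three factors in \eqref{IHK} is then $O(K^\e)$ in the first case and
$O((K/H)^{1/2}H^\e)$ in the second. Its sum over $H$ is $O(K^{2\e})$, so
\[
\mathcal K\ll\abs s^AX^{1/2}\sum_K\frac{K^{1/2+2\e}}{1+K/R}
\ll\abs s^AX^{1/2}R^{1/2+2\e}.
\]
In view of \eqref{reduction} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
By the convexity bound we may assume that $\theta\leq1/4$. From \eqref{theta},
\eqref{factor} and \eqref{density} we have
\begin{equation}\label{pointwise}
\zL_{n^2-4}(s)\ll\abs s^An^{2\theta+\e},\qquad
m(s,u)\ll\abs s^A\bigl(1+\abs{\log(u^2-4)}\bigr).
\end{equation}
For the second bound when $\abs t\leq1$, note that $Z(s)+Z(1-s)$ is bounded,
and that the coefficient of $Z(1-s)$ in \eqref{density} is
$1+O(\abs t(1+\abs{\log(u^2-4)}))$.

For bounded $X$ the theorem follows from \eqref{pointwise}. For large $X$ let
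$T=X^{(2-4\theta)/3}\geq X^{1/3}$, and take $\omega=1$ on $[X+T,2X-T]$. Then
Proposition \ref{smooth} and \eqref{pointwise} give
\[
E_t(2X)-E_t(X)\ll\abs s^AX^\e\bigl(XT^{-1/2}+TX^{2\theta}\bigr)
\ll\abs s^AX^{2(1+\theta)/3+\e}.
\]
It remains to replace $X$ by $X/2,X/4,\dots$ and to add.
\end{proof}

\section{From averages to the prime geodesic theorem}\label{sec:conditional}

\begin{proof}[Proof of Theorem \ref{conditional}]
Fix $X\geq3$. On the strip $1/2\leq\Re s\leq3/2+\e$ consider
\[
\Phi(s)=e^{(s-1)^2}(1-s)\zeta(2-s)
\Bigl(\sum_{2<n\leq X}\zL_{n^2-4}(s)-\int_3^Xm(s,u)\,du\Bigr).
\]
The factor $(1-s)\zeta(2-s)$ is entire and equals $1$ at $s=1$. It turns the
second term of \eqref{density} into
\begin{equation}\label{dual}
\frac{(1-s)\GR(1-s)}{\GR(s)}\,\zeta(2-2s)(u^2-4)^{1/2-s}.
\end{equation}
The only pole of \eqref{dual} in the strip is at $s=1/2$, and it cancels that
of the first term. So $\Phi$ is holomorphic on the strip. It is bounded there,
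since the function multiplying the Gaussian grows polynomially.

Let $s=1/2+it$. For $\abs t\leq\log X$ the hypothesis gives
$\Phi(s)\ll X^{\alpha+\e}$, the integral of $m$ over $[2,3]$ being
$O(\abs s^A)$. For $\abs t>\log X$ the bounds \eqref{pointwise} with
$\theta=1/4$ give $\Phi(s)\ll e^{-t^2}\abs s^AX^2\ll1$.

Let $\Re s=3/2+\e$, and sum \eqref{kloosterman} over $2<n\leq X$. The terms
with $h=0$ give $Z(s)X+O(1)$. By Weil's bound the others give
\[
\ll\sum_{q=1}^\infty q^{-5/2-\e}\sum_{0<\abs h\leq q/2}
q^{1/2+\e/2}\,\frac q{\abs h}\ll1 .
\]
Moreover \eqref{dual} is $O(\abs s^Au^{-2})$ for $u\geq3$. Hence
$\Phi(s)\ll1$ on this line.

Hadamard's three lines theorem now yields $\Phi(1)\ll X^{\alpha/2+\e}$. Since
$Z(1)=1$, and \eqref{dual} equals $-(u^2-4)^{-1/2}$ at $s=1$, this means that
\[
\sum_{2<n\leq X}\zL_{n^2-4}(1)=X+O(X^{\alpha/2+\e}).
\]
Partial summation in \eqref{KB} gives
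$\Psi_\Gamma(x)=X^2+O(X^{1+\alpha/2+\e})$. As $X^2=x+O(1)$, the theorem
follows.
\end{proof}

\section{An omega result at the central point}\label{sec:omega}

We need two facts about
$L(z,\sym^2f)=\zeta(2z)\sum_h\lambda_f(h^2)h^{-z}$ for Maass cusp forms $f$.
First, the function
\[
\Lambda_f(z)=\GR(z)\GR(z+\nu)\GR(z-\nu)L(z,\sym^2f)
\]
is entire, bounded in vertical strips and invariant under $z\mapsto1-z$
\cite{GJ}. Second, there is an $r_0>0$ such that
\begin{equation}\label{nonzero}
M:=\sum_{f:\ \nu=2ir_0}\alpha_fL(1/2,\sym^2f)\neq0 .
\end{equation}
Otherwise the first moment of the numbers $\alpha_fL(1/2,\sym^2f)$ would
vanish for every spectral weight, whereas it has an asymptotic formula with a
non-zero main term \cite[Thm.~1.2]{Ba}.

\begin{proof}[Proof of Theorem \ref{omega}]
Suppose that $E_0(X)=o(X^{1/2})$. Fix a smooth function $\psi$ supported in
$[1,2]$ with $\int\psi(v)v^{-1/2-2ir_0}dv\neq0$. In Section
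\ref{sec:asymptotics} take $s=1/2$, $T=X$ and $\omega(u)=\psi(u/X)$. Then
$E(\omega)=-\int\omega'E_0=o(X^{1/2})$. By the Riemann--Lebesgue lemma the
last integral in \eqref{mainterm} is $o(u^{-1/2})$, so the error in
\eqref{reduction} is $o(X^{1/2})$ as well. Thus $\mathcal K=o(X^{1/2})$.

Fix $z$ and $\nu$, and let $X\to\infty$. By \eqref{remainder} and \eqref{kth}
only the terms $k=0$ of \eqref{taylor} matter, and \eqref{mellin} gives
\begin{gather*}
X^{-1/2}\hat\varphi_z(\nu)=\sum_\pm\beta(z,\pm\nu)X^{\mp\nu}+o(1),\\
\beta(z,\nu)=b_0(\nu)C(z+\nu)\int\psi(v)v^{-1/2-\nu}dv .
\end{gather*}
Since $R=1$, the bound of Lemma \ref{transform} for
$X^{-1/2}\hat\varphi_z(\nu)$ does not depend on $X$, and by \eqref{kth} it
holds for $\beta(z,\pm\nu)$ too. So \eqref{IHK} with $\sigma=2$ permits
dominated convergence, and
\begin{equation}\label{periodic}
X^{-1/2}\mathcal K=\sum_\pm\int c_\pm(f)X^{\mp\nu}df+o(1),
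\end{equation}
where the functions
\[
c_\pm(f)=\frac1{2\pi i}\int_{(2)}G_1(z)\beta(z,\pm\nu)
\sum_{h=1}^\infty\frac{\lambda_f(h^2)}{h^z}\,dz
\]
are integrable with respect to $df$.

Holomorphic forms have $c_\pm=0$, and the Eisenstein part of \eqref{periodic}
tends to zero by the Riemann--Lebesgue lemma. For a Maass cusp form, \eqref{C}
shows that the integrand of $c_+(f)$ is a constant multiple of $F(z)g(z)$ with
\[
F(z)=\frac{\Lambda_f(z)}{\GR(z-\nu)\GR(1-z-\nu)}=F(1-z).
\]
Therefore \eqref{reflect} gives
$c_+(f)=\pi^{-1/2}\beta(1/2,\nu)L(1/2,\sym^2f)$.

The Maass part of \eqref{periodic} is thus an absolutely convergent
trigonometric series in $\log X$ that tends to zero. Multiplying by
$X^{2ir_0}$ and taking the mean value in $\log X$, we find that
$\beta(1/2,2ir_0)M=0$. But $\beta(1/2,2ir_0)\neq0$ by the choice of $\psi$, so
this contradicts \eqref{nonzero}.
\end{proof}

\end{document}
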